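\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Heavy-tailed elliptic random matrices]{Convergence, tails and support of the spectrum of heavy-tailed elliptic random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a random matrix whose mirrored pairs $(X_{ij},X_{ji})$ are independent, identically distributed, and regularly varying of index $\alpha\in(0,2)$. Campbell and O'Rourke proved that its empirical spectral measure converges in probability under two further hypotheses. We remove both, prove almost sure convergence, and determine the tail of the limit. The tail is governed by the product of the mirrored entries, and there are three regimes. If the product is asymptotically negligible, the limit is an explicit dilation of the law for independent entries. If the product is asymptotically confined to a ray, the limit has a power tail along one line and a stretched exponential tail away from it. In all other cases the limit has full support and decays at most polynomially in every direction. In particular, it is not confined to the hyperbolic cross suggested by simulations.
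\end{abstract}
\maketitle

\section{Introduction}

Given an $n\times n$ complex matrix $M$, with eigenvalues $\lambda_j(M)$ and singular values $s_1(M)\ge\dots\ge s_n(M)$, put
\[
\mu_M:=\frac1n\sum_{j=1}^n\delta_{\lambda_j(M)},\qquad \nu_M:=\frac1n\sum_{j=1}^n\delta_{s_j(M)}.
\]
We study the limit of $\mu_M$ for the following ensemble when the entries have infinite variance.

\begin{definition}[Elliptic random matrix]
A matrix $X_n=(X_{ij})_{i,j\le n}$ is \emph{elliptic} with \emph{atom variables} $(\xi_1,\xi_2),\zeta$ if the pairs $(X_{ij},X_{ji})$, $i<j$, are copies of $(\xi_1,\xi_2)\in\C^2$, the diagonal entries are copies of $\zeta\in\C$, and all these copies are independent.
\end{definition}

The ensemble goes back to Girko \cite{Gi}. With finite variance the limit is uniform on an ellipse; see Naumov \cite{Na}, Nguyen and O'Rourke \cite{NO}, and, for variance profiles, Han and Song \cite{HS}.

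With infinite variance, the two extreme cases behave very differently. For symmetric L\'evy matrices \cite{CB} the limit has the same power tail as the entries \cite{BAG,BCC1}. For independent entries, Bordenave, Caputo and Chafa\"i \cite{BCC} found an isotropic limit $\mu_\alpha$ with a stretched exponential tail, assuming a bounded density and an exact power tail. Heiny and Louvaris \cite{HL} recently treated independent entries with normalized rows, allowing slowly varying corrections but still assuming a density. The elliptic case was taken up by Campbell and O'Rourke \cite{CO}, whose main theorem is our starting point.

\subsection{Matrix distribution}
Let $m_\alpha(dr)=\alpha r^{-1-\alpha}dr$ on $(0,\infty)$. The following condition is from \cite{CO}.

\begin{definition}[Condition \textbf{C1}]
There are $\alpha\in(0,2)$, a sequence $a_n$ that is regularly varying of index $1/\alpha$, and a finite nonzero measure $\theta$ on the unit sphere of $\C^2$ with the following properties.
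\begin{enumerate}[(i)]
\item Let $\Lambda$ be the measure on $\C^2\setminus\{0\}$ given by $\theta\times m_\alpha$ in polar coordinates. Then $n\,\PP(a_n^{-1}(\xi_1,\xi_2)\in E)\to\Lambda(E)$ for every Borel set $E$ bounded away from $0$ with $\Lambda(\partial E)=0$.
\item $\PP(|\zeta|\ge t)\le Ct^{-\alpha}$ for all $t>0$.
\end{enumerate}
\end{definition}

Set $A_n:=X_n/a_n$. Theorem 1.6 of \cite{CO} states that $\mu_{A_n}$ converges in probability under \textbf{C1} and two more hypotheses, called \textbf{C2}: the measure $\theta$ is not carried by a complex line through the origin, and $a_n/n^{1/\alpha}$ has a positive limit. The first excludes, for instance, complex symmetric matrices and all matrices with $\xi_2=\gamma\xi_1$. The second excludes slowly varying corrections.

We write points of $\C^2$ as $(x,y)$ and define
\[
\ell_1:=\int|x|^\alpha d\theta,\qquad \ell_2:=\int|y|^\alpha d\theta,\qquad \chi:=\int|xy|^{\alpha/2}d\theta .
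\]

\subsection{Main results}
Our first theorem removes \textbf{C2} altogether and strengthens the mode of convergence. In it, $\nu_z$ is the limit of $\nu_{A_n-z}$, described in Section \ref{sec:tree}.

\begin{theorem}[Eigenvalues]\label{thm:conv}
Under Condition \textbf{C1} there is a deterministic probability measure $\mu=\mu_{\alpha,\theta}$ such that $\mu_{A_n}\Rightarrow\mu$ almost surely, however the matrices of different sizes are coupled. If $\ell_1\ell_2=0$, then $\mu=\delta_0$. Otherwise
\[
U(z):=\int_0^\infty\log s\,d\nu_z(s)
\]
is finite and continuous on $\C$, and $\mu=\frac1{2\pi}\Delta U$.
\end{theorem}

Question 1.9 of \cite{CO} asks how the tail of $\mu$ depends on $\theta$. The next two theorems answer it.

\begin{theorem}[Tail of the limit]\label{thm:tail}
For every continuous $f$ with compact support in $\C\setminus\{0\}$,
\[
\lim_{t\to\infty}t^\alpha\int f(z/t)\,d\mu(z)=\frac12\int\big(f(\sqrt{xy})+f(-\sqrt{xy})\big)\,d\Lambda(x,y).
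\]
Moreover, $t^\alpha\mu(|z|>t)\to\chi$.
\end{theorem}

\begin{theorem}[The three regimes]\label{thm:tri}\
\begin{enumerate}[(i)]
\item Suppose $xy=0$ for $\theta$-almost every $(x,y)$. Then $\mu$ is the image of $\mu_\alpha$ under $z\mapsto\ell^{1/\alpha}z$, where
\[
\ell:=\frac{\ell_1-\ell_2}{\log\ell_1-\log\ell_2},
\]
extended by continuity to the cases $\ell_1=\ell_2$ and $\ell_1\ell_2=0$.
\item Suppose $xy\in e^{2i\phi}[0,\infty)$ for $\theta$-almost every $(x,y)$. Then
\[
\mu\big(|\Im(e^{-i\phi}z)|>t\big)\le Ce^{-ct^\alpha}\qquad(t>0).
\]
\item Suppose there is no such $\phi$. Then for every nonempty open $D\subset\C$ there are $k\in\mathbb N$ and $c>0$ such that
\[
\mu(tD)\ge c\,t^{-k\alpha}\qquad(t\ge1).
\]
In particular $\supp\mu=\C$. If $xy$ takes both positive and negative real values on $\supp\theta$, one may take $k=3$.
\end{enumerate}
\end{theorem}

In case (i), part (ii) applies with every $\phi$. So $\mu(|z|>t)$ is either asymptotic to a positive multiple of $t^{-\alpha}$ or at most $Ce^{-ct^\alpha}$, and nothing in between occurs.

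\begin{remark}
For $\theta$ uniform on the real unit circle, the simulation in \cite[Figure 1]{CO} suggested that the spectrum stays inside a hyperbolic cross. Theorem \ref{thm:tail} explains the picture, since the tail of order $t^{-\alpha}$ lies on the two axes. By Theorem \ref{thm:tri}(iii), however, every open set contains a positive proportion of the eigenvalues.
\end{remark}

\begin{remark}
If $\theta$ is not invariant under $(x,y)\mapsto(y,x)$, the local limit of $A_n$ remembers the order of the indices. We therefore add labels to the tree used in \cite[Section 4]{CO}. They matter: in case (i), symmetrizing $\theta$ would replace $\ell$ by $(\ell_1+\ell_2)/2$. With finite variance, the logarithmic mean appears in \cite{AH,BSS}.
\end{remark}

\subsection{Further questions}
Question 1.8 of \cite{CO} asks which features of $\theta$ determine $\mu$. We obtain only a partial answer. The image of $\Lambda$ under $(x,y)\mapsto(|x|,|y|,xy)$ determines $\mu$ (Section \ref{sec:tree}). Conversely, by Theorem \ref{thm:tail}, $\mu$ determines the image of $\Lambda$ under $xy$, away from $0$. Theorem \ref{thm:tri}(i) settles the case $\chi=0$.

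\begin{question}
When $\chi>0$, how much does $\mu$ retain about $|x/y|$?
\end{question}

We also do not prove upper bounds matching Theorem \ref{thm:tri}(iii).

\begin{question}
If $xy$ is real and takes both signs, is $\mu(tD)=O(t^{-3\alpha})$ for every closed disc $D$ avoiding the two axes?
\end{question}

\subsection{Outline}
As in \cite{BCC,CO}, we combine Hermitization with convergence to a tree (Section \ref{sec:tree}). In Section \ref{sec:lsv} we bound the least singular value at \emph{some} shift in a given segment. A failure along the whole segment imposes many independent constraints on one row and column. This gives a summable probability for arbitrary dependence between $\xi_1$ and $\xi_2$. Subharmonicity makes such a bound sufficient, and Theorem \ref{thm:conv} follows in Section \ref{sec:ui}.

Section \ref{sec:tail} proves Theorem \ref{thm:tail}, and Section \ref{sec:tri} proves Theorem \ref{thm:tri}. The idea that finite subtrees govern unbounded parts of the spectrum appears in the physics literature on sparse matrices \cite{VNC}. Our fractional moment estimates at exponent $\alpha/2$ are in the spirit of \cite{BCC,BG}. Standard facts are collected in the appendix.

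\subsection{Notation}
Throughout, $\beta:=\alpha/2$. The positive constants $C,c$ may change from line to line and depend on the atom variables. For a matrix or operator $Y$, let
\[
H(Y):=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},
\]
viewed as an array of $2\times2$ blocks indexed like the entries of $Y$. We use the theorems of Karamata and Potter on regular variation \cite{BGT} freely. Numbered references to \cite{BCC,CO} follow the arXiv versions.

\section{Convergence to the Poisson Weighted Infinite Tree}\label{sec:tree}

For $u,v\in[0,1]$, let $\Lambda_{uv}$ be $\Lambda$ if $u<v$, and its image under $(x,y)\mapsto(y,x)$ otherwise. Give the root $o$ a uniform label in $[0,1]$. The children of a vertex with label $u$ are the points $(v,x,y)$ of an independent Poisson process of intensity $dv\,\Lambda_{uv}(dx,dy)$, where $v$ is the label of the child. Let $A$ be the operator with (parent, child) entry $x$ and (child, parent) entry $y$, all other entries being zero.

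The norms $\|(x,y)\|$ have the same joint law as on the unlabelled tree. The proof of \cite[Proposition 4.6]{CO} uses only upper bounds on these norms. It shows that, almost surely, $H(A-z)$ is essentially self-adjoint on finitely supported vectors. This remains so if the weights are multiplied by bounded factors, possibly zero.

For $\eta>0$, write the root block of $(H(A-z)-i\eta)^{-1}$ as $\left(\begin{smallmatrix}ih&\bar b\\ b&ih'\end{smallmatrix}\right)$, with $h,h'>0$. The Schur complement formula on a tree \cite[Lemma 2.5]{BCC} reads
\begin{equation}\label{eq:rec}
\begin{gathered}
(h,h',b)=\frac{(Q,\,P,\,-\bar w)}{PQ+|w|^2},\qquad w=z+\sum_jx_jy_jb_j,\\
P=\eta+\sum_j|x_j|^2h'_j,\qquad Q=\eta+\sum_j|y_j|^2h_j .
\end{gathered}
\end{equation}
Here $j$ runs over the children of $o$, and $(h_j,h_j',b_j)$ belongs to the subtree of $j$. In particular,
\begin{equation}\label{eq:basic}
h\le1/P,\qquad h'\le1/Q,\qquad|b|\le1/|w|.
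\end{equation}

Replacing each label $u$ by $1-u$ and each $(x,y)$ by $(y,x)$ preserves the law of the tree and transposes $A$. Hence $h$ and $h'$ have the same law. Conjugation by a diagonal unitary shows that the spectral measure of $H(A-z)$ at the root sees only $|x|$, $|y|$ and $xy$ on each edge. Let $\nu_z$ be the image under $s\mapsto|s|$ of the expected spectral measure at the root, averaged over the two coordinates of the root block.

\begin{proposition}\label{prop:local}
Root $A_n$ at a uniform index, and give index $i$ the label $i/n$. After coupling and relabelling the indices, $H(A_n-z)\varphi\to H(A-z)\varphi$ in probability for every finitely supported $\varphi$. Consequently the resolvent entries converge, and $\E\nu_{A_n-z}\Rightarrow\nu_z$.
\end{proposition}

\begin{proof}
Fix $\tau>0$ and explore, to a fixed depth, the graph of pairs with $\|(A_{ij},A_{ji})\|>\tau$. At a vertex $i$ with $i/n\to u$, the triples $(j/n,A_{ij},A_{ji})$ with $j$ unexplored are independent. By \textbf{C1}, those above the threshold converge to a Poisson process of intensity $dv\,\Lambda_{uv}$ restricted to $\{\|(x,y)\|>\tau\}$. Cycles appear with vanishing probability.

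The remaining off-diagonal entries in the row and column of an explored vertex have expected squared norm $O(\tau^{2-\alpha})+o(1)$, by Karamata's theorem. The diagonal entries tend to zero. Letting $\tau\to0$ and the depth tend to infinity slowly gives the first claim. Convergence on a core implies strong resolvent convergence \cite[Theorem VIII.25]{RS}, which gives the rest.
\end{proof}

The same proof applies to
\[
A_n^{(\lambda)}:=\big(e^{\lambda(i-j)/n}A_{ij}\big),\qquad\lambda\in\R,
\]
with tree weights $(e^{\lambda(u-v)}x,e^{\lambda(v-u)}y)$. It also allows the deletion of vertices by a rule that depends on independent marks and on the large entries in a bounded neighbourhood. Note that $A_n^{(\lambda)}$ is similar to $A_n$, and that $\nu_z$ does not depend on $\zeta$.

\section{Least singular values of elliptic random matrices}\label{sec:lsv}

This section does not use regular variation.

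\begin{theorem}[Least singular value bound]\label{thm:lsv}
Let $X$ be an $n\times n$ elliptic random matrix. Assume that the atom variables have a finite moment of some positive order and that neither $\xi_1$ nor $\xi_2$ is constant. Fix $C_0$, and let $I\subset\{|z|\le n^{C_0}\}$ be a segment of length one. With probability $1-O(n^{-2})$:
\begin{enumerate}[(a)]
\item for every $z\in\C$, at most $4\lceil\log^2n\rceil$ singular values of $X-z$ lie below $n^{-2}$;
\item $\max_{z\in I}s_n(X-z)>\exp(-2\log^4n)$.
\end{enumerate}
\end{theorem}

Put $L:=\log n$, $m:=\lceil L^2\rceil$ and $k:=10m$. Choose $M=n^C$ so that $\|X\|+n^{C_0}\le M$ with probability $1-O(n^{-2})$. Call an event \emph{negligible} if its probability is $O(n^{-K})$ for every $K$. Below, $\rho>0$ and $p<1$ are constants, so $p^m$ is negligible. We take them such that $\sup_w\PP(|\xi_l-w|<\rho)\le p$ for $l=1,2$.

\subsection{Anti-concentration bounds}
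The first lemma is a quantitative form of an observation of Odlyzko \cite{Od}.

\begin{lemma}\label{lem:ball}
Let $(u_j,v_j)$, $j\le N$, be independent in $\C^2$, and let $D=\operatorname{diag}(D_j)$. Suppose that
\begin{equation}\label{eq:hyp}
\PP\big(|au_j+bv_j-w|<\rho|a+D_jb|\big)\le p\qquad\text{for all }j\text{ and }a,b,w\in\C.
\end{equation}
Then for all matrices $F,F'$ with $N$ columns, all vectors $w$ and all integers $r\ge1$,
\[
\PP\big(\|Fu+F'v-w\|<\rho N^{-1/2}s_{2r}(F+F'D)\big)\le p^r.
\]
\end{lemma}

\begin{proof}
Let $\sigma=s_{2r}(F+F'D)$. Given a subspace of dimension less than $2r$, some column of $F+F'D$ is at distance at least $\sigma/\sqrt N$ from it. So we can choose indices $j_1,\dots,j_r$ and unit vectors $e_1,\dots,e_r$ such that $e_t$ is orthogonal to the columns $j_1,\dots,j_{t-1}$ of both $F$ and $F'$, while
\[
|\langle e_t,F_{j_t}+D_{j_t}F'_{j_t}\rangle|\ge\sigma/\sqrt N.
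\]
The event $|\langle e_t,Fu+F'v-w\rangle|<\rho\sigma/\sqrt N$ does not involve the pairs $j_1,\dots,j_{t-1}$. Given all pairs but $j_t$, it has probability at most $p$. Integrate out $j_1,j_2,\dots$ in this order.
\end{proof}

We often use the case $v=0$, $D=0$, in which \eqref{eq:hyp} says $\sup_w\PP(|u_j-w|<\rho)\le p$.

\begin{lemma}\label{lem:corank}
Let $K$ be an $N\times N$ matrix, $N\le n$, whose mirrored pairs are independent of each other and of the diagonal. Suppose $\sup_w\PP(|K_{jl}-w|<\rho)\le p$ for $j\ne l$. Outside a negligible event, fewer than $4m$ singular values of $K$ lie below $2n^{-2}$.
\end{lemma}

\begin{proof}
Otherwise $\|\varphi^TK\|\le2n^{-2}\|\varphi\|$ on a subspace of dimension $4m$. Take a basis of it, and let $J$ index a maximal $4m\times4m$ minor. By Cramer's rule there is a basis which is the identity on $J$ and has all entries of modulus at most one. Hence each row of $K$ indexed by $J$ is within $2n^{-3/2}$ of the span of the rows outside $J$.

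Fix $J$, and let $J_0$ be its first $2m$ elements. Delete the columns in $J_0$. The rows in $J_0$ then have independent entries, are independent of each other, and are independent of the rows outside $J$. The span of the latter has codimension at least $2m$. By Lemma \ref{lem:ball} the total probability is at most $n^{4m}(p^m)^{2m}$.
\end{proof}

Apply this to $X-z$ on a net of mesh $n^{-2}$ in $\{|z|\le2M\}$. Since larger $|z|$ are trivial, Theorem \ref{thm:lsv}(a) follows. The same argument applies to any fixed principal submatrix.

\subsection{Krylov vectors}
For a polynomial $\psi$, let $\|\psi\|$ be the largest modulus of its coefficients.

\begin{lemma}\label{lem:krylov}
Let $B$ be a fixed $(n-1)\times(n-1)$ principal submatrix of $X$ or of $X^T$, and let $S$ be a fixed set of $m$ of its indices. Outside a negligible event, $\|B\|\le M$ implies
\[
\|\psi(B)q\|\ge e^{-CL^3}\|\psi\|\,\|q\|
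\]
for all $\psi$ of degree less than $k$ and all $q$ supported on $S$.
\end{lemma}

\begin{proof}
A factor $B-\lambda$ with $|\lambda|>2M$ has all singular values at least $|\lambda|/2$. At the cost of a factor $(CM)^{-k}$, we may therefore assume that $\psi$ is monic of degree $d\ge1$ with roots in $\{|\lambda|\le2M\}$. We also take $\|q\|=1$.

Let $T=S^c$, $\tilde B=B_{T\times T}$ and $V=B_{T\times S}$. Iterating $(B\varphi)_T=\tilde B\varphi_T+V\varphi_S$ gives
\[
(\psi(B)q)_T=\sum_{j<d}\tilde B^jVc_j,\qquad c_{d-1}=q_S,\quad\|c_j\|\le e^{CL^3}.
\]
Choose $l\in S$ with $|q_l|\ge m^{-1/2}$. Let $\Pi_l$ project orthogonally to the vectors $\tilde B^jV_{l'}$ with $j<k$ and $l'\ne l$, where $V_{l'}$ denotes a column of $V$. Then
\[
\|\psi(B)q\|\ge m^{-1/2}\|\Pi_l\tilde\psi(\tilde B)V_l\|
\]
for some monic $\tilde\psi$ of degree less than $k$ with $\|\tilde\psi\|\le e^{CL^3}$.

The column $V_l$ is independent of $(\tilde B,\Pi_l)$. By part (a) for $\tilde B$, applied to each linear factor, $\tilde\psi(\tilde B)$ has at most $4mk$ singular values below $n^{-2k}$. The projection has corank at most $mk$. So for fixed $\tilde\psi$, Lemma \ref{lem:ball} gives $\|\Pi_l\tilde\psi(\tilde B)V_l\|\ge n^{-2k-1}$ except with conditional probability $p^{\lfloor n/4\rfloor}$. Conclude by a union bound over $l$ and over a net of polynomials of mesh $e^{-C'L^3}$, which has $e^{O(L^5)}$ elements.
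\end{proof}

\subsection{Proof of Theorem \ref{thm:lsv}(b)}
Let $\eps=e^{-L^4}$. Suppose that $\|X\|+n^{C_0}\le M$ and that $s_n(X-z)\le\eps^2$ on all of $I$.

\subsubsection*{Step 1: Choosing a row}
With $Y=X-z$, put $N_i(z)=\eps^4[(YY^*+\eps^4)^{-1}]_{ii}$. Then $\sum_iN_i\ge1/2$ on $I$. Each equation $N_i=1/(2n)$ is a polynomial equation of degree $2n$ in the arclength parameter. Hence, for some $i$, we have $N_i\ge1/(2n)$ on a subsegment of length at least $1/(2n^2+1)$.

This subsegment contains $2k$ consecutive points of a fixed grid of mesh $n^{-3}$. There are $O(n^4)$ choices for $i$ and these points. We fix one and show that its probability is negligible.

At each of the points, let $\varphi$ be the $i$th column of $(YY^*+\eps^4)^{-1}$, normalized by $\varphi_i=1$. Then $\varphi^*(YY^*+\eps^4)\varphi=\eps^4/N_i$, so
\begin{equation}\label{eq:left}
\varphi_i=1,\qquad\|\varphi\|\le\sqrt{2n},\qquad\|\varphi^*(X-z)\|\le\sqrt{2n}\,\eps^2.
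\end{equation}

Let $B$ be $X$ without row and column $i$. Let $u^T$ and $v$ be that row and column without $X_{ii}$. Condition on $B$ and $X_{ii}$, with $\|B\|\le M$. Among the $2k$ points there are $z_1,\dots,z_k$, determined by $B$, at which $s_{n-1}(B-z_s)$ is either always at most $\eps$ or always larger than $\eps$. The Lagrange interpolation polynomials of these points have coefficients at most $e^{CL^3}$.

\subsubsection*{Step 2: The case $s_{n-1}(B-z_s)\le\eps$}
Choose unit vectors $\omega_s$, determined by $B$, with $\|(B-z_s)\omega_s\|\le\eps$. Let $W$ have these columns. Applying the $s$th Lagrange polynomial of $B$ to $W\lambda$ gives
\[
|\lambda_s|\le e^{CL^3}(\|W\lambda\|+\eps\|\lambda\|).
\]
Thus $s_k(W)\ge e^{-CL^3}$. On the other hand, testing \eqref{eq:left} against $\omega_s$, extended by zero, gives $|u^T\omega_s|\le2\sqrt{2n}\,\eps$ for all $s$. By Lemma \ref{lem:ball} this has probability at most $p^m$.

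\subsubsection*{Step 3: Decoupling}
In the other case $G_s:=(B-z_s)^{-1}$ has norm at most $1/\eps$. Testing \eqref{eq:left} against the vector $(1,-G_sv)$ gives
\begin{equation}\label{eq:quad}
|X_{ii}-z_s-u^TG_sv|\le\eps^{1/2}\qquad(s\le k).
\end{equation}
We decouple as in \cite{CTV,CO}. Fix a set $S$ of $m$ indices of $B$, and let $T$ be the rest. Resample the pairs $(u_j,v_j)$, $j\in S$, to get $(\tilde u,\tilde v)$, and put $q=v-\tilde v$, $q'=u-\tilde u$. Let $\mathcal Y$ and $\mathcal Y'$ have columns $G_sq$ and $G_s^Tq'$, respectively.

By the Cauchy--Schwarz inequality, the square of the probability of \eqref{eq:quad} is at most the probability that it holds for both $(u,v)$ and $(\tilde u,\tilde v)$. In that event, subtraction gives
\begin{equation}\label{eq:lin}
\|(\mathcal Y_T)^Tu_T+(\mathcal Y'_T)^Tv_T-w\|\le2\sqrt{k\eps}.
\end{equation}
Here the subscript $T$ selects rows, and $w$ does not depend on $(u_T,v_T)$.

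Except with probability $2p^m$, we have $\|q\|,\|q'\|\ge\rho$. Now
\[
\prod_s(B-z_s)\,\mathcal Y\lambda=\psi(B)q,\qquad\psi(t)=\sum_s\lambda_s\prod_{s'\ne s}(t-z_{s'}).
\]
Evaluation at the $z_s$ shows that $\|\psi\|\ge e^{-CL^3}\|\lambda\|$. So Lemma \ref{lem:krylov}, for $B$ and $B^T$, gives
\begin{equation}\label{eq:Y}
s_k(\mathcal Y),\ s_k(\mathcal Y')\ge e^{-CL^3}
\end{equation}
outside a negligible event.

\subsubsection*{Step 4: Excluding cancellation}
If the law of $(\xi_1,\xi_2)$ is not carried by a complex affine line, take $D=0$. Its support contains three affinely independent points, so \eqref{eq:hyp} holds for suitable $\rho,p$ by compactness.

Otherwise $\xi_2=\gamma\xi_1+\delta$ with $\gamma\ne0$. Take $D_j=\gamma$ for $j>i$ and $D_j=1/\gamma$ for $j<i$. Then $v_j-D_ju_j$ is constant, and \eqref{eq:hyp} holds again.

Put $\Omega=\mathcal Y+D\mathcal Y'$. We claim that, outside a negligible event,
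\begin{equation}\label{eq:Om}
s_{3m}(\Omega)\ge e^{-CL^3}.
\end{equation}
Given this, $s_{2m}(\Omega_T)\ge e^{-CL^3}$, and Lemma \ref{lem:ball} bounds the probability of \eqref{eq:lin} by $p^m$. The theorem follows.

If $D=0$ then $\Omega=\mathcal Y$, and if $(\gamma,\delta)=(1,0)$ then $\Omega=2\mathcal Y$. In these cases \eqref{eq:Om} follows from \eqref{eq:Y}. In the remaining cases let $K=BD-DB^T$ and $Z=\operatorname{diag}(z_s)$. Then
\begin{equation}\label{eq:disp}
B\Omega-\Omega Z=K\mathcal Y'+(q+Dq')(1,\dots,1).
\end{equation}
The matrix $K$ is skew-symmetric, with $K_{jl}=(D_l-\gamma D_j)X_{jl}-\delta D_j$ for $j<l$.

If $\gamma\ne1$, the coefficient of $X_{jl}$ is one of the nonzero numbers $\gamma-1$, $\gamma(1-\gamma)$, $(1-\gamma)/\gamma$. So Lemma \ref{lem:corank} applies to $K$. If $\gamma=1$ and $\delta\ne0$, differences of consecutive coordinates of $K\varphi$ are $-\delta$ times sums of consecutive coordinates of $\varphi$. So at most one singular value of $K$ is below $c/n$.

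In both cases fewer than $4m$ singular values of $K$ lie below $n^{-2}$. By \eqref{eq:disp},
\[
n^{-2}s_k(\mathcal Y')\le s_{6m}(K\mathcal Y')\le s_{6m-1}(B\Omega-\Omega Z)\le2Ms_{3m}(\Omega),
\]
which proves \eqref{eq:Om}. \qed

\section{Singular values of $A_n$ and uniform integrability}\label{sec:ui}

\subsection{Tightness}
Split a matrix $M$ into its entries above and below $s$ in modulus. A rank bound for the first part and a Hilbert--Schmidt bound for the second give
\[
\nu_M((s,\infty))\le\frac1n\sum_{i,j}\min(1,|M_{ij}|^2/s^2).
\]
By the theorems of Karamata and Potter, therefore,
\begin{equation}\label{eq:large}
\E\nu_{A_n}((s,\infty))\le Cs^{-\alpha/2}\ \ (s\ge1),\qquad\nu_z((s,\infty))\le Cs^{-\alpha}\ \ (s>2|z|).
\end{equation}

For $\lambda\in\R$, define
\[
S_\lambda(u,v):=e^{\alpha\lambda(u-v)}\big(\ell_1\mathbf 1_{u<v}+\ell_2\mathbf 1_{u>v}\big).
\]

\begin{lemma}\label{lem:tight}
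For each $\lambda$, almost surely,
\[
\limsup_n\int\log(1+|z|^2)\,d\mu_{A_n}\le C_\alpha\int_0^1\!\!\int_0^1S_\lambda(u,v)\,du\,dv,
\]
where $C_\alpha=\int\log(1+r^2)\,dm_\alpha(r)$.
\end{lemma}

\begin{proof}
Let $M=A_n^{(\lambda)}$. The inequalities of Weyl and Hadamard give
\[
\sum_j\log(1+|\lambda_j(M)|^2)\le\log\det(1+MM^*)\le\sum_{i,j}\log(1+|M_{ij}|^2).
\]
By \textbf{C1}, the mean of the last sum, divided by $n$, converges to the stated bound. Grouped in mirrored pairs, its terms are independent, and their moments of each order up to four sum to $O(n)$. The fourth central moment of the sum is thus $O(n^2)$, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Small singular values}
\begin{lemma}\label{lem:wegner}
If $\ell_1\ell_2>0$, then uniformly in $z\in\C$ and $\eta>0$,
\[
\E\nu_{A_n-z}([0,\eta])\le C(\eta^c+n^{-c}),\qquad\nu_z([0,\eta])\le C\eta^c.
\]
\end{lemma}

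\begin{proof}
It suffices to prove the first bound for $1/n\le\eta\le1$. Let $Y=A_n-z$, $T=\tr\eta^2(YY^*+\eta^2)^{-1}$ and $\delta=\E T/n$. The quantity to be bounded is at most $2\delta$, so assume $\delta\ge\max(40\eta,n^{-1/4})$.

Fix $i$. Let $B$ be $Y$ without row and column $i$, let $u$ be row $i$ without its diagonal entry, and put $\Gamma=\eta^2(B^*B+\eta^2)^{-1}$. Apply the Schur complement formula and then the identity $rN^{-1}r^*=\max_\varphi|r\varphi|^2/\varphi^*N\varphi$, valid for $N>0$. Restricting the maximum to $\varphi_i=0$ gives
\[
\eta^2[(YY^*+\eta^2)^{-1}]_{ii}\le\frac{\eta^2}{\eta^2+u\Gamma u^*}\le\eta+\mathbf 1\{u\Gamma u^*\le\eta\}.
\]
The matrix $\Gamma$ is independent of $u$, with $0\le\Gamma\le1$ and $\tr\Gamma\ge T-3$. By Lemma \ref{lem:conc}, $\tr\Gamma\ge n\delta/2$ except with probability $Ce^{-c\sqrt n}$. Fix such a $\Gamma$. At least $n\delta/4$ of its diagonal entries are at least $\delta/4$.

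Let $\omega$ be an independent centred complex Gaussian vector with covariance $\Gamma$. By Markov's inequality, with probability at least $4/5$ it has at least $n\delta/8$ coordinates with $|\omega_j|^2\ge\delta/40$. Call such an $\omega$ \emph{spread}. If $u\Gamma u^*\le\eta$, then $|u\omega|^2\le\eta$ with probability at least $3/5$ in $\omega$. Hence
\[
\PP(u\Gamma u^*\le\eta)\le\tfrac52\sup_{\omega\text{ spread}}\PP(|u\omega|^2\le\eta).
\]

Put $\tau=\sqrt{40\eta/\delta}\in[n^{-1/2},1]$, so that $\tau a_n\to\infty$. A disc of radius $\tau a_n$ misses either $\{|w|\le\tau a_n\}$ or $\{|w|>3\tau a_n\}$. Since $\ell_1\ell_2>0$, Potter's bound shows that each of $\xi_1,\xi_2$ falls outside any such disc with probability at least $c\tau^{-\alpha/2}/n$. Lemma \ref{lem:KR} bounds the supremum above by $C\delta^{-1/2}\tau^{\alpha/4}$. Averaging over $i$ gives
\[
\delta\le C\eta+C\delta^{-1/2}(\eta/\delta)^{\alpha/8},
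\]
so $\delta\le C\eta^{\alpha/14}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}\label{sec:proof}
If $\ell_2=0$, let $\lambda\to+\infty$ in Lemma \ref{lem:tight}. If $\ell_1=0$, let $\lambda\to-\infty$. In both cases $\mu_{A_n}\Rightarrow\delta_0$ almost surely. Assume now that $\ell_1\ell_2>0$.

Let $\log_n s$ be the logarithm of $s$ clipped to $[n^{-K},n^K]$, with $K$ a large constant. Put
\[
U_n(z)=\frac1n\log|\det(A_n-z)|,\qquad V_n(z)=\int\log_n s\,d\nu_{A_n-z}(s).
\]
Singular values are $1$-Lipschitz in $z$. So Proposition \ref{prop:local}, \eqref{eq:large} and Lemma \ref{lem:wegner} show that $U$ is finite and continuous, and that $\E V_n\to U$ locally uniformly.

The function $\log_n$ has total variation $O(\log n)$, and $V_n$ is $n^K$-Lipschitz. Lemma \ref{lem:conc}, applied on a net of polynomial size, now gives $V_n\to U$ locally uniformly, almost surely. Since $\|A_n\|\le n^K/2$ eventually, we also have $U_n\le V_n$ eventually on each compact set.

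For a rational point $z_0$, apply Theorem \ref{thm:lsv} to a segment through $a_nz_0$. Almost surely there are $z_n\to z_0$ with
\[
U_n(z_n)\ge V_n(z_n)-O(n^{-1}\log^6n)\longrightarrow U(z_0).
\]
By Lemma \ref{lem:hartogs}, every subsequence of $(U_n)$ has a subharmonic limit point $\tilde U$ in $L^1_{\rm loc}$. It satisfies $\tilde U\le U$ almost everywhere and $\tilde U\ge U$ at rational points. By upper semicontinuity the last inequality holds everywhere.

So $U_n\to U$ in $L^1_{\rm loc}$, and $\mu_{A_n}\to\frac1{2\pi}\Delta U$ vaguely. Lemma \ref{lem:tight} gives tightness. All exceptional events had summable probabilities, so the coupling plays no role. \qed

\medskip
For later use, put $U^\eta(z)=\frac12\int\log(s^2+\eta^2)\,d\nu_z(s)$. By Lemma \ref{lem:wegner}, $U^\eta\to U$ locally uniformly as $\eta\to0$. Differentiating at finite $n$ and using Proposition \ref{prop:local} gives, in the sense of distributions,
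\begin{equation}\label{eq:dU}
2\partial_zU^\eta=-\E b.
\end{equation}

\section{The tail of the limiting measure}\label{sec:tail}

We prove Theorem \ref{thm:tail}. It is trivial if $\ell_1\ell_2=0$, so assume otherwise. We may take $\zeta=0$. The theorem will follow from an expansion of the potential.

\begin{proposition}\label{prop:exp}
As $t\to\infty$, uniformly for $z$ in compact subsets of $\C\setminus\{0\}$,
\[
U(tz)=\log|tz|+\frac{t^{-\alpha}}2\int\log\Big|1-\frac{xy}{z^2}\Big|\,d\Lambda(x,y)+O(t^{-\alpha-c}).
\]
\end{proposition}

\begin{proof}
Put $\eps=t^{-\alpha}$, $\tau=\eps^{1/8}$ and $\eta=\tau^{(2-\alpha)/4}$. The matrices $A_n/t$ satisfy \textbf{C1} with $\eps\Lambda$ in place of $\Lambda$. Let $\nu$ be the limiting singular value measure of $A_n/t-z$, so that $\int\log s\,d\nu=U(tz)-\log t$. Let $\sigma_1\ge\sigma_2$ be the singular values of $\left(\begin{smallmatrix}-z&x\\y&-z\end{smallmatrix}\right)$.

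We first show that for every even $C^2$ function $f$ which is constant near infinity,
\begin{equation}\label{eq:T}
\begin{split}
\int f\,d\nu=f(|z|)&+\frac\eps2\int_{\|(x,y)\|>\tau}\big(f(\sigma_1)+f(\sigma_2)-2f(|z|)\big)\,d\Lambda\\
&+O\big(\|f\|_{TV}\,\eps^2\tau^{-2\alpha}+\|f''\|_\infty\,\eps\tau^{2-\alpha}\big).
\end{split}
\end{equation}
Call a pair of mirrored entries of $A_n/t$ an \emph{edge} if its norm exceeds $\tau$. Write $A_n/t=F+F'+E$, where $F$ contains the edges that meet no other edge, $F'$ the other edges, and $E$ the remaining entries.

The expected number of edges in $F'$ is $O(n\eps^2\tau^{-2\alpha})$. Removing $F'$ therefore costs the first error term, by the rank inequality.

The functions $\frac12\|f''\|_\infty s^2\pm f(s)$ are convex. Klein's trace inequality thus gives, for Hermitian $N,N'$,
\[
|\tr f(N+N')-\tr f(N)-\tr f'(N)N'|\le\tfrac12\|f''\|_\infty\tr N'^2.
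\]
Take $N=H(F-z)$ and $N'=H(E)$. The matrix $N$ is block diagonal, with one block for each edge of $F$ and one for each other vertex, and $N'$ vanishes on these blocks. So the linear term is zero. Karamata's theorem gives $\limsup_n n^{-1}\E\tr N'^2\le C\eps\tau^{2-\alpha}$. Evaluating $\tr f(N)$ block by block proves \eqref{eq:T}.

Next, $\sigma_1\sigma_2=|z^2-xy|$ and $\sigma_1\le|z|+\|(x,y)\|$. For small $s$, the inequality $\sigma_2\le s$ thus forces $\|(x,y)\|\ge s^{-1/2}$ or $\big||xy|-|z|^2\big|\le Cs^{1/2}$. Since $\Lambda(|xy|>r)=\chi r^{-\beta}$, we obtain
\begin{equation}\label{eq:pair}
\Lambda(\sigma_2\le s)\le Cs^c\ \ (s\text{ small}),\qquad\Lambda(\sigma_1>s)\le Cs^{-\alpha}\ \ (s\text{ large}).
\end{equation}

Apply \eqref{eq:T} to a bump function equal to one on $[-2\eta,2\eta]$ and supported in $[-3\eta,3\eta]$. By \eqref{eq:pair} and the choice of $\tau$ and $\eta$, we get $\nu([0,2\eta])=O(\eps^{1+c})$. Lemma \ref{lem:wegner} gives $\nu([0,s])\le C(ts)^c$. Use the latter for $s\le\eps^K$, with $K$ large, and the former for $s>\eps^K$. Together with \eqref{eq:large} this yields
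\begin{equation}\label{eq:cut}
\int_0^{2\eta}\nu([0,s])\frac{ds}s+\int_{1/(2\eta)}^\infty\nu((s,\infty))\frac{ds}s=O(\eps^{1+c}).
\end{equation}

Finally, apply \eqref{eq:T} to a function $f$ that equals $\log s$ on $[\eta,1/\eta]$, is constant on $[0,\eta/2]$ and on $[2/\eta,\infty)$, and satisfies $\|f''\|_\infty\le C\eta^{-2}$ and $\|f\|_{TV}\le C\log(1/\eta)$. By \eqref{eq:cut} and \eqref{eq:pair}, replacing $f$ by $\log$ on either side costs $O(\eps^{1+c})$. The integrand then becomes $\log|1-xy/z^2|$, whose integral over $\{\|(x,y)\|\le\tau\}$ is $O(\tau^{2-\alpha})$.
\end{proof}

Taking the Laplacian in $z$ proves the first assertion of Theorem \ref{thm:tail} for smooth $f$, and hence for continuous $f$. For the second, average Proposition \ref{prop:exp} over $|z|=1$ and use Jensen's formula:
\[
\int_t^\infty\mu(|z|>s)\frac{ds}s=\frac{t^{-\alpha}}2\int\log^+|xy|\,d\Lambda+o(t^{-\alpha})=\Big(\frac\chi\alpha+o(1)\Big)t^{-\alpha}.
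\]
Since $\mu(|z|>s)$ is monotone in $s$, it follows that $t^\alpha\mu(|z|>t)\to\chi$. \qed

\section{The three regimes}\label{sec:tri}

We prove Theorem \ref{thm:tri}. If $\ell_1\ell_2=0$, then $\mu=\delta_0$, parts (i) and (ii) hold, and the hypothesis of (iii) fails. So assume $\ell_1\ell_2>0$ and $\zeta=0$.

\subsection{Vanishing products}
Choose $\lambda$ with $e^{\alpha\lambda}=\ell_1/\ell_2$. The singular values of $A_n^{(\lambda)}-z$ are within a factor $e^{|\lambda|}$ of those of $A_n-z$. So Section \ref{sec:proof} applies to $A_n^{(\lambda)}$, and $\mu$ can be computed from its tree.

As $xy=0$, each edge of this tree points in one direction, and its phase can be removed by a diagonal unitary. At a vertex with label $u$, the outgoing and incoming edges form independent Poisson processes of intensities $S_\lambda(u,v)\,dv\,m_\alpha$ and $S_\lambda(v,u)\,dv\,m_\alpha$. With $\{\cdot\}$ denoting the fractional part, our choice of $\lambda$ gives $S_\lambda(u,v)=\ell_2e^{\alpha\lambda\{u-v\}}$. Hence, for every $u$,
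\[
\int_0^1S_\lambda(u,v)\,dv=\int_0^1S_\lambda(v,u)\,dv=\ell.
\]

By induction on the depth, once the labels are forgotten the tree is built from two independent Poisson processes of intensity $\ell m_\alpha$ at each vertex. This is also the tree of $(\ell/n)^{1/\alpha}$ times a matrix with independent Pareto entries of index $\alpha$. By \cite[Theorem 1.2]{BCC}, the limit for that matrix is the stated dilation of $\mu_\alpha$. This proves (i). \qed

\subsection{Products on a ray}
After a rotation, $xy\ge0$. Let $v=\Im z$ be large. By \eqref{eq:rec}, $\Im b\ge0$ whenever all $\Im b_j\ge0$. Induction on finite subtrees and strong resolvent convergence show that $\Im b\ge0$ always. Thus $|w|\ge v$, and $h\le\min(Q/v^2,1/P)$.

Let $\kappa=\E h^\beta=\E h'^\beta$. Given the label of the root, $P-\eta$ and $Q-\eta$ are sums as in Lemma \ref{lem:stable}, with parameter comparable to $\kappa$. From $h\le1/P$ we get $\kappa\le C/\kappa$, so $\kappa\le C$. Moreover,
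\[
\PP(h>s)\le C\kappa(sv^2)^{-\beta}\ \ (s\ge2\eta),\qquad\PP(h>s)\le\frac{C}{s\kappa^{1/\beta}}.
\]
Integrate against $\beta s^{\beta-1}ds$. Use the trivial bound for $s\le2\eta+\kappa^{1/\beta}v^{-2}$, the first bound from there up to $C\kappa^{-C}$, and the second beyond, where it contributes at most $\kappa/2$. This gives
\[
\kappa\le C\eta^\beta+C\kappa v^{-\alpha}\log(Cv/\kappa),\qquad\text{hence}\qquad\kappa\le C\eta^\beta+e^{-cv^\alpha}.
\]

Let $g$ be the root entry of the resolvent, at $z$, of the self-adjoint operator on the same tree with weights $\sqrt{xy}$. It is analytic in $z$ and satisfies $g=-1/(z+\sum_jx_jy_jg_j)$ and $|g|\le1/v$. For $v\ge2$, \eqref{eq:rec} gives $|b+1/w|\le\min(1,PQ)$, and so
\[
|b-g|\le\min(1,P)+\min(1,Q)+\min\Big(1,v^{-2}\sum_jx_jy_j|b_j-g_j|\Big).
\]
Put $d=\E|b-g|^\beta$ and $\Psi(s)=s\log(e+1/s)$. Lemma \ref{lem:stable} gives
\[
d\le C\eta^\beta+C\Psi(\kappa)+C\Psi(v^{-\alpha}d).
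\]
The last term is at most $d/2$ unless $d\le e^{-cv^\alpha}$. Since $|b-g|\le1$, we conclude that $\limsup_{\eta\to0}\E|b-g|\le Ce^{-cv^\alpha}$.

For smooth $f$ with compact support in the upper half-plane, \eqref{eq:dU} and the analyticity of $\E g$ give
\[
\int f\,d\mu=\lim_{\eta\to0}\frac1\pi\int\partial_{\bar z}f\;\E(b-g)\,d^2z.
\]
So every unit square in $\{\Im z\ge t\}$ has mass at most $Ce^{-c_0t^\alpha}$ for some $c_0>0$. With $R=e^{c_0t^\alpha/4}$, Theorem \ref{thm:tail} yields
\[
\mu(\Im z>t)\le CR^2e^{-c_0t^\alpha}+CR^{-\alpha}.
\]
Applying this also to $-A_n$ proves (ii). \qed

\subsection{Products on at least two rays}
Let
\[
\mathcal C=\{rxy:\ r>0,\ (x,y)\in\supp\theta,\ xy\ne0\}.
\]
Consider a tridiagonal matrix of size $k+1$ with zero diagonal, whose mirrored entries have products $p_1,\dots,p_k$. Its characteristic polynomial is
\[
\Phi_p(z)=\sum_{\mathfrak m}z^{k+1-2|\mathfrak m|}\prod_{e\in\mathfrak m}(-p_e),
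\]
where $\mathfrak m$ runs over the matchings of the path with $k$ edges. Part (iii) follows from the next two statements.

\begin{lemma}\label{lem:paths}
If $\mathcal C$ contains two distinct rays, the zeros of the polynomials $\Phi_p$, with $k$ odd and $p\in\mathcal C^k$, are dense in $\C$. If the two rays are opposite, $k=3$ suffices.
\end{lemma}

\begin{proof}
For opposite rays, rotate so that $\R\setminus\{0\}\subset\mathcal C$. We have
\[
\Phi_{p_1,p_2,p_3}(z)=z^4-(p_1+p_2+p_3)z^2+p_1p_3.
\]
Any nonreal $z_0$ is a zero when $p_1=p_3=|z_0|^2$ and $p_2=2\Re z_0^2-2|z_0|^2$.

In general, replace an edge of weight $p_1p_3/p_2$ by three consecutive edges of weights $Rp_1,R^2p_2,Rp_3$. The matching expansion shows that the new polynomial, divided by $-R^2p_2$, converges to the old one as $R\to\infty$. By Hurwitz's theorem, the closure of the set of zeros does not change if we close $\mathcal C$ under $(p_1,p_2,p_3)\mapsto p_1p_3/p_2$.

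If the given rays have arguments $\phi$ and $\phi+\vartheta$, the enlarged cone contains all rays of argument $\phi+j\vartheta$, $j\in\mathbb Z$. Unless the given rays are opposite, every nonzero complex number is then a sum $p_1+p_2$ of two of its elements. Finally, $\Phi_{p_1,p_2,p_3}\to z^2(z^2-p_1-p_2)$ as $p_3\to0$.
\end{proof}

\begin{proposition}\label{prop:supp}
Let $k$ be odd and $p\in\mathcal C^k$. If $\Phi_p$ has a zero in the open set $D$, then $\mu(tD)\ge ct^{-k\alpha}$ for all $t\ge1$.
\end{proposition}

\begin{proof}
We work with $A_n/t$, whose tree has intensity $\eps\Lambda$ with $\eps=t^{-\alpha}\le1$. Let $U_t^\eta$ be its regularized potential. All constants will be independent of $t$.

Write $p_e=\bar r_e^2\pi_e$, where $\pi_e\ne0$ is a value of $xy$ on $\supp\theta$. Choose a smooth $f$ with compact support in $D$ and $0\le f\le1$, equal to one near a zero of $\Phi_p$. For $\rho>0$, let
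\[
\mathcal B_e=\{r\omega:\ |r-\bar r_e|<\rho,\ \|\omega\|=1,\ |\omega_1\omega_2-\pi_e|<\rho\}.
\]
Fix $\rho<\frac12\min_e\min(\bar r_e,|\pi_e|)$ so that these sets have $\Lambda$-null boundary, and so small that every path with $e$th pair in $\mathcal B_e$ for all $e$ has an eigenvalue at which $f=1$.

Let $0<\kappa<\frac12\min_e\bar r_e$. Call a mirrored pair \emph{heavy} if its norm exceeds $\kappa$, and \emph{light} otherwise. A \emph{gadget} is a component of the graph of heavy pairs which is a path with $k$ edges and which, read in some direction, has its $e$th pair in $\mathcal B_e$ for all $e$. Give each component an independent uniform mark in $[0,1]$.

\medskip\noindent\emph{Step 1: Deleting gadgets.}
Delete the gadgets with mark less than $1/2$, in increasing order of their marks. Each deletion divides $|\det(H(A_n/t-z)-i\eta)|$ by the modulus of the determinant of a Schur complement $S_g$. Here $S_g^{-1}$ is the block of the current resolvent on the gadget $g$.

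For the matrix $Y-z$ that remains at the end, $\log\det((Y-z)(Y-z)^*+\eta^2)$ is subharmonic in $z$, by the Cauchy--Binet formula. Its integral against $\Delta f$ is therefore nonnegative, and
\[
\int\Delta f\,\log|\det(H(A_n/t-z)-i\eta)|\,d^2z\ge\sum_g\int\Delta f\,\log|\det S_g|\,d^2z.
\]

Divide by $n$, take expectations, and let $n\to\infty$ using Proposition \ref{prop:local}. Uniform integrability holds because the singular values of $S_g$ lie between $\eta$ and $C+\|W\|^2/\eta$, where $W$ consists of the light entries at $g$ and $\E\|W\|^2\le C$. We obtain
\begin{equation}\label{eq:tele}
2\int\Delta f\,U_t^\eta\,d^2z\ge\delta\int\Delta f\;\E\log|\det(H(T-z)-i\eta-\Sigma)|\,d^2z.
\end{equation}
The objects on the right are as follows.
\begin{itemize}
\item The number $\delta$ is the limiting density of deleted gadgets. It satisfies $\delta\ge c(\kappa)\eps^k$, since the $k+1$ vertices of a path have no other heavy pair with limiting probability $\exp(-C\eps\kappa^{-\alpha})$.
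\item The matrix $T$ is the tridiagonal matrix of a typical gadget, whose mark $\sigma$ is uniform in $[0,1/2]$. Given the labels, the law of its pairs is at most twice the product of the measures $\Lambda_{uv}$ conditioned on the $\mathcal B_e$. The factor two accounts for the two reading directions.
\item The matrix $\Sigma$ is block diagonal, and is independent of $T$ given the labels and $\sigma$. Its block at a vertex is
\[
\sum_j\begin{pmatrix}i|x_j|^2h_j'&x_jy_jb_j\\ \overline{x_jy_jb_j}&i|y_j|^2h_j\end{pmatrix}.
\]
The sum is over the undeleted light children of that vertex, in the tree from which all gadgets with mark below $\sigma$ have been deleted.
\end{itemize}

\medskip\noindent\emph{Step 2: The matrix $\Sigma$ is small.}
We claim that, uniformly in $z$, $\eta$ and $\eps$,
\begin{equation}\label{eq:Sigma}
\E\log(1+\|\Sigma\|)\le C\kappa^c.
\end{equation}
Fix $\sigma\le1/2$. On a copy of the tree, delete all gadgets with mark below $\sigma$, except for the component of the root. Let $(h,h',b)$ now denote the resulting entries at the root. The variables in $\Sigma$ are copies of these.

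They satisfy \eqref{eq:rec}, where a child is omitted if it is light and its component is a gadget with mark below $\sigma$. The triple $(h_j,h'_j,b_j)$ does not depend on the mark of the component of $j$ in its own subtree. The children for which that mark is at least $1/2$ are never omitted. They form a Poisson process of half the intensity, independent of the other children.

Gadgets are invariant under transposition, so $h$ and $h'$ still have the same law. Fix $\gamma\in(\beta,1)$. Condition on the label of the root and on the other children, and apply Lemma \ref{lem:stable} to the halved process in $P$, $Q$ and $w$. Since $\ell_1,\ell_2,\chi>0$, \eqref{eq:basic} gives
\[
\E V^\gamma\le C(\eps\,\E V^\beta)^{-\gamma/\beta}\qquad\text{for }V=h,\ h',\ |b|.
\]
Put $s=\eps\,\E V^\beta$. Integrating either over all $r>0$, or with the bound $\log(1+a)\le Ca^\gamma$, we get
\[
\eps\,\E\int_0^\kappa\log(1+r^2V)\,dm_\alpha(r)\le C\min\big(s,\ \kappa^{2\gamma-\alpha}s^{-\gamma/\beta}\big)\le C\kappa^c.
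\]
Subadditivity of $\log(1+\cdot)$ now proves \eqref{eq:Sigma}.

\medskip\noindent\emph{Step 3: Completing the proof.}
Fix $z\in\supp f$ and the angular parts $\omega_e$ of the pairs of $T$. For a matrix $N$, view
\[
q_N:=\det(H(T-z)-N)
\]
as a polynomial in the radii $r_1,\dots,r_k$. Its coefficients are at most $C(1+\|N\|)^{2k+2}$. Because $k$ is odd, the monomial $(r_1r_3\cdots r_k)^4$ has degree equal to the size of the matrix. Its coefficient therefore has modulus $\prod_{e\text{ odd}}|\omega_{e,1}\omega_{e,2}|^2\ge c$, whatever $N$ is.

By Lemma \ref{lem:poly}, for each $\delta'>0$ the average over the radii satisfies
\[
\E_r\big|\log|q_N|-\log|q_0|\big|\le\delta'+C_{\delta'}\log(1+\|N\|).
\]
Take $N=i\eta+\Sigma$ and use \eqref{eq:Sigma}. Since $|q_0|=|\det(T-z)|^2$, the choice of $\rho$ gives $\int\Delta f\log|q_0|\,d^2z\ge4\pi$. So if $\kappa$ is fixed small enough, the right side of \eqref{eq:tele} is at least $2\pi\delta$ for all small $\eta$.

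As $\eta\to0$, the left side tends to $4\pi\int f(z/t)\,d\mu(z)\le4\pi\mu(tD)$. Hence $\mu(tD)\ge\delta/2\ge ct^{-k\alpha}$.
\end{proof}

\appendix
\section{Additional lemmas}

\begin{lemma}[{\cite[Lemma A.2]{CO}}]\label{lem:conc}
Let $M$ be an $n\times n$ matrix whose mirrored pairs and diagonal entries are independent. For $f$ of bounded variation,
\[
\PP\Big(\Big|\int f\,d\nu_M-\E\int f\,d\nu_M\Big|\ge t\Big)\le C\exp\big(-cnt^2/\|f\|_{TV}^2\big).
\]
\end{lemma}

This follows from McDiarmid's inequality and the rank inequality $|\int f\,d\nu_M-\int f\,d\nu_{M'}|\le\|f\|_{TV}\operatorname{rank}(M-M')/n$.

\begin{lemma}[Kolmogorov--Rogozin inequality in the plane, \cite{Es}]\label{lem:KR}
For independent complex random variables $Z_j$ and $r>0$,
\[
\sup_w\PP\Big(\Big|\sum_jZ_j-w\Big|\le r\Big)\le C\Big(\sum_j\inf_w\PP(|Z_j-w|>r)\Big)^{-1/2}.
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 4.1.9]{Ho}}]\label{lem:hartogs}
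Let $U_n$ be subharmonic on $\C$ and locally uniformly bounded above, and suppose that $U_n$ does not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $\tilde U$. Along it, $\limsup U_n(z_n)\le\tilde U(z)$ whenever $z_n\to z$.
\end{lemma}

\begin{lemma}\label{lem:stable}
Let $(r_j,V_j)$ be a Poisson process on $(0,\infty)\times\C$ of intensity $m_\alpha\times\varrho$, with parameter $s:=\int|V|^\beta d\varrho\in(0,\infty)$. Let $S=\sum_jr_j^2V_j$. Then, for $a>0$, $w\in\C$ and $0<\gamma<1$,
\begin{align*}
\PP(|S|>a)&\le Csa^{-\beta},&\E\min(1,|S|)^\beta&\le Cs\log(e+1/s),\\
\PP(|S-w|<a)&\le Cas^{-1/\beta},&\E|S-w|^{-\gamma}&\le C_\gamma s^{-\gamma/\beta}.
\end{align*}
\end{lemma}

\begin{proof}
The sum $\sum_jr_j^2|V_j|$ has the law of $s^{1/\beta}$ times a fixed positive $\beta$-stable variable, which gives the first line. One of $\Re S$, $\Im S$ has characteristic function bounded by $\exp(-cs|t|^\beta)$, and hence density at most $Cs^{-1/\beta}$. This gives the second line.
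\end{proof}

\begin{lemma}\label{lem:poly}
Fix a box in $\R^k$ and a bound on the degree. For nonzero complex polynomials $q$, the function $\log(|q|/\|q\|)$ is bounded in $L^2$ of the box, uniformly in $q$. Hence $q\mapsto\log|q|$ is continuous into $L^1$.
\end{lemma}

\begin{proof}
Factor in one variable and induct on $k$. This shows that $\{|q|\le a\|q\|\}$ has volume at most $Ca^c$ in the box, which gives the $L^2$ bound. Continuity follows from almost everywhere convergence and uniform integrability.
\end{proof}

\end{document}
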